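\documentclass[10pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qpf}[1]{\langle\!\langle #1]\!]}
\newcommand{\dl}[1]{\frac{d #1}{#1}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\begin{frontmatter}

\title{The Linkage Numbers of a Pair of Quadratic Pfister Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman and Dolphin proved that in characteristic $2$, totally separably $(n-1)$-linked $n$-fold quadratic Pfister forms are inseparably $(n-1)$-linked. We prove this with any $m$ in place of $n-1$, and show that the conclusion is optimal: two forms can have the same quadratic and the same bilinear $m$-fold factors and no common $(m+1)$-fold factor. More generally, we determine exactly which combinations of separable, inseparable, total separable and total inseparable linkage occur. We also remove the linkage hypothesis from their theorem on symbols in $H_p^n(F)$, for every prime $p$.
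\end{abstract}

\end{frontmatter}

\section{Introduction}

In characteristic $2$ a quadratic Pfister form has factors of two kinds, quadratic and bilinear. Two $n$-fold quadratic Pfister forms are separably (inseparably, resp.) $m$-linked if some quadratic (bilinear) $m$-fold Pfister form is a factor of both. They are totally separably (inseparably) $m$-linked if their sets of quadratic (bilinear) $m$-fold factors coincide. The following is known about these four properties:
\begin{itemize}
\item Inseparable $m$-linkage implies separable $m$-linkage, and the converse fails \cite{Lam,Faivre}. Criteria for the converse are given in \cite{CGV} for $m=n-1$ and in \cite{CL} for any $m$.
\item For $m=1$, neither type of total linkage implies the other \cite{CDL}.
\item Total separable $(n-1)$-linkage implies inseparable $(n-1)$-linkage. This is the main result of \cite{CD}, where it is also shown that totally linked forms need not be isometric.
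\end{itemize}
The proof of the last implication shows that a certain $(n+1)$-fold Pfister form attached to the pair is hyperbolic. Chapman and Levin \cite{CL} defined the corresponding invariant of an $m$-linked pair, and found that for $m\leq n-2$ its vanishing does not imply inseparable $m$-linkage. Several questions therefore remain.

\begin{ques}\label{Q1}
Does total separable $m$-linkage imply inseparable $m$-linkage for every $m$? Does it force a common factor of fold greater than $m$?
\end{ques}

\begin{ques}[{\cite[Question 1.3]{CD}}]\label{Q2}
For $m>1$, does either type of total $m$-linkage imply the other?
\end{ques}

\begin{ques}[{\cite[Question 1.4]{CD}}]\label{Q3}
For $\ell<m$, can total $\ell$-linkage hold while total $m$-linkage of the same type fails?
\end{ques}

One theorem answers all three in characteristic $2$. Given non-isometric anisotropic $n$-fold quadratic Pfister forms, let $s$, $i$, $s^*$ and $i^*$ be the largest $m\leq n-1$ for which they are, respectively, separably, inseparably, totally separably and totally inseparably $m$-linked, or $0$ if there is no such $m$. We call these the \emph{linkage numbers} of the pair.

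\begin{thm}\label{main}
Let $n\geq2$ and $s,i,s^*,i^*\in\{0,\dots,n-1\}$. These are the linkage numbers of a pair of non-isometric anisotropic $n$-fold quadratic Pfister forms over some field of characteristic $2$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $i=s-1$ and $s^*=i^*=0$;
\item[(b)] $i=s$, \ $s^*\leq s$ \ and \ $s^*-1\leq i^*\leq s$.
\end{enumerate}
\end{thm}

Necessity is proved in Section \ref{SecPos}. It contains the result of \cite{CD} as the case $s=n-1$, and comes from a statement on Kato--Milne cohomology that holds in any positive characteristic.

Sufficiency is the harder part. As in \cite{CDL,CD}, we produce totally linked forms by a tower of function fields of twisted Pfister forms (cf.\ \cite{Hoffmann}). The difficulty is to prevent the tower from creating larger common factors. In Section \ref{SecAdj} we show that the invariant behind Rost's degree formula, evaluated on the product of the two Pfister quadrics, gives an obstruction to linkage that survives every step. The strategy of carrying an invariant of algebraic cycles through such a tower is familiar from work on the $u$-invariant, notably \cite{Vishik}. The examples are built in Section \ref{SecEx}.

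\section{Preliminaries}

Fields have characteristic $2$, except where a prime $p$ is mentioned.

\subsection{Quadratic Forms}

Our reference is \cite{EKM}. A subform is the restriction of a form to a subspace, $D(\varphi)$ is the set of nonzero values of $\varphi$, $i_W$ is the Witt index and $\HH$ is the hyperbolic plane. The projective quadric of $\varphi$ is $X_\varphi$, with function field $F(\varphi)$. We write $[1,a]$ for $x^2+xy+ay^2$, $\pf{b_1,\dots,b_m}$ for the bilinear form $\bigotimes_j\langle1,b_j\rangle$, and $\qpf{b_1,\dots,b_m,a}$ for $\pf{b_1,\dots,b_m}\otimes[1,a]$. If $B$ is a bilinear and $\rho$ a quadratic Pfister form, both are called factors of $B\otimes\rho$.

For $B=\pf{b_1,\dots,b_m}$, the totally singular quadratic form $Q(B)\colon v\mapsto B(v,v)$ is a subform of $B\otimes\rho$. Its values make up the field $N(B)=F^2(b_1,\dots,b_m)$. The form $B$ is anisotropic exactly when $[N(B):F^2]=2^m$, and it then stays anisotropic over separable extensions of $F$.

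We use the following facts on quadratic Pfister forms $\varphi$ and $\psi$.
\begin{enumerate}
\item[(P1)] $\varphi$ is anisotropic or hyperbolic, and for $y\in F^\times$ we have $y\varphi\simeq\varphi$ if and only if $y\in D(\varphi)$ \cite[\S9]{EKM}.
\item[(P2)] If $\varphi$ and a form $\sigma$ of dimension at least $2$ are anisotropic and $\varphi_{F(\sigma)}$ is isotropic, then $\sigma$ is similar to a subform of $\varphi$ \cite[22.5]{EKM}.
\item[(P3)] If $\varphi$ and $\psi$ are anisotropic, then $i_W(\varphi\perp\psi)=2^r$, where $r$ is the largest fold of a common quadratic factor, or $0$ if there is none \cite[\S24]{EKM}.
\item[(P4)] A nonzero anisotropic form in $I_q^nF$ has dimension at least $2^n$, and $n$-fold Pfister forms congruent modulo $I_q^{n+1}F$ are isometric \cite[\S23]{EKM}.
\end{enumerate}

\subsection{Kato--Milne Cohomology}

For $F$ of characteristic $p$, the group $H_p^{n+1}(F)$ is the quotient of $\Omega_F^n$ by the exact forms and the forms $(\alpha^p-\alpha)\xi$, where $\alpha\in F$ and $\xi=\dl{\beta_1}\wedge\dots\wedge\dl{\beta_n}$. The class of $\alpha\xi$ is called a symbol, and the class of $\alpha$ in $H^1_p(F)$ is called a factor of it. For $p=2$, sending $\alpha\xi$ to $\qpf{\beta_1,\dots,\beta_n,\alpha}$ defines an isomorphism $H_2^{n+1}(F)\cong I_q^{n+1}F/I_q^{n+2}F$ \cite{Kato}. By (P4), it matches the factors in $H_2^1(F)$ of a symbol with the $1$-fold quadratic factors of its Pfister form.

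The next lemma collects standard facts.

\begin{lem}\label{std}
Let $\varphi$ be an anisotropic quadratic Pfister form and let $B,B'$ be anisotropic bilinear Pfister forms.
\begin{enumerate}
\item[(a)] If $\varphi=\rho\perp\varphi_1$ for a quadratic factor $\rho$, and $x\in D(\varphi_1)$, then $\pf{x}\otimes\rho$ is a factor of $\varphi$.
\item[(b)] If $N(B)=N(B')$ and $B$ is a factor of $\varphi$, then so is $B'$.
\item[(c)] $B\otimes[1,t]$ is anisotropic over the rational function field $F(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The form $\pf{x}\otimes\rho$ is anisotropic, as its subform $\rho\perp\langle x\rangle$ is anisotropic and has more than half its dimension. Since $\varphi_1\perp x\rho$ is isotropic, $i_W(\varphi\perp\pf{x}\otimes\rho)>\dim\rho$. Apply (P3).

(b) Write $B=\pf{b_1,\dots,b_m}$ and $B'=\pf{b'_1,\dots,b'_m}$. Then $\bigwedge_j\dl{b_j}=f\bigwedge_j\dl{b'_j}$ for some $f\in F$. By Kato's isomorphism and (P4), $B\otimes\qpf{c_1,\dots,c_l,a}\simeq B'\otimes\qpf{c_1,\dots,c_l,af}$.

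(c) The leading coefficient of the value at a nonzero polynomial vector is a value of $Q(B)$ at a nonzero vector.
\end{proof}

\subsection{Steenrod Operations}

Write $\Ch=\CH/2$. On smooth quasi-projective varieties there is an additive total Steenrod operation $\Sq\colon\Ch(T)\to\Ch(T)$. It fixes $[T]$, commutes with pull-backs and with extensions of the base field, and satisfies
\begin{equation}\label{RR}
f_*\big(c(-\mathcal T_T)\Sq\alpha\big)=c(-\mathcal T_{T'})\Sq(f_*\alpha)
\end{equation}
for every morphism $f\colon T\to T'$ of smooth projective varieties. Here $\mathcal T$ is the tangent bundle and $c$ the total Chern class. In characteristic $2$ this is due to Primozic \cite[\S2 and Proposition 7.1]{Primozic}.

Call a smooth projective variety $T$ \emph{anisotropic} if its closed points all have even degree. By Springer's theorem this applies to the quadric of an anisotropic form, when it is smooth, and to its product with any smooth projective variety. For such $T$ the map $\frac12\deg\colon\Ch_0(T)\to\mathbb Z/2$ is well defined, and we set
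$$\eta\colon\Ch(T)\to\mathbb Z/2,\qquad \eta(\alpha)=\tfrac12\deg\big(c(-\mathcal T_T)\Sq\alpha\big)_0,$$
where the subscript denotes the component of dimension $0$. This is the invariant in Rost's degree formula \cite{Merkurjev}.

\begin{lem}\label{eta}
\begin{enumerate}
\item[(a)] $\eta$ is preserved by push-forward along morphisms of anisotropic varieties, and by field extensions over which $T$ stays anisotropic.
\item[(b)] Let $U$ be a smooth, geometrically integral, quasi-projective variety and $\alpha\in\Ch(T\times U)$. For a field extension $E/F$ and $z\in U(E)$, let $\alpha_z\in\Ch(T_E)$ be the pull-back. Then $\eta(\alpha_z)$ has the same value for all $E$ and $z$ with $T_E$ anisotropic.
\item[(c)] If $W$ is a smooth anisotropic quadric of dimension $k=2^r-1$, then $\eta([W])=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) follows from \eqref{RR} and compatibility with base change.

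(b) Lift the component of codimension $\dim T$ of $c(-\mathcal T_T)\Sq\alpha$ to a class $\lambda\in\CH(T\times U)$. Its push-forward to $U$ is $e[U]$ for an integer $e$. Then $\deg\lambda_z=e$ for every $z$, so $\eta(\alpha_z)=e/2 \bmod 2$.

(c) We have $c(-\mathcal T_W)=(1+2h)(1+h)^{-k-2}$, where $h$ is the hyperplane class, and $\deg h^k=2$. The coefficient of $h^k$ is congruent modulo $2$ to $\binom{2k+1}{k}$, which is odd.
\end{proof}

\section{Separably $m$-linked Symbols and Pfister Forms}\label{SecPos}

We begin in arbitrary characteristic $p>0$. For $\pi=\theta\wedge\dl{\beta}$ the following is \cite[Corollary 3.3]{CD}. Here $\pi$ need not have $\theta$ as a factor, nor the same degree as $\omega$. The use of a factor $u$ to kill $\dl{u}$ is taken from \cite{CD}.

\begin{prop}\label{symbols}
Let $F$ have characteristic $p>0$, let $\theta\in H_p^{n-1}(F)$ and $\pi\in H_p^k(F)$ be symbols, and let $\gamma\in F^\times$. If every factor in $H_p^1(F)$ of $\omega=\theta\wedge\dl{\gamma}$ is a factor of $\pi$, then $\pi\wedge\dl{\gamma}=0$ in $H_p^{k+1}(F)$.
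\end{prop}

\begin{proof}
If $u\in F^\times$ is a factor of $\pi$, say $\pi=u\xi$, then $\pi\wedge\dl{u}=\pm d(u\xi)$ is trivial.

Write $\theta=\alpha\dl{\delta_1}\wedge\dots\wedge\dl{\delta_{n-2}}$. We may assume $\alpha\neq0$, since replacing $\alpha=0$ by $\gamma$ does not change $\omega$. Put
$$u=\alpha^p+\gamma\qquad\text{and}\qquad v=\alpha^p+\alpha^{2p}\gamma^{-1}=\alpha^p\gamma^{-1}u.$$
The forms $\gamma\dl{\gamma}=d\gamma$ and $\alpha^{2p}\gamma^{-1}\dl{\gamma}=-d(\alpha^{2p}\gamma^{-1})$ are exact. Hence $u$ and $v$ are factors of $\omega$, and so of $\pi$. If $u=0$ then $d\gamma=0$. Otherwise $\dl{\gamma}=\dl{u}-\dl{v}$, and the first paragraph applies to both terms.
\end{proof}

We return to characteristic $2$. The next lemma is contained in \cite[Section 4]{CL}, and for $m=n-1$ in \cite{CGV}. We include a direct proof.

\begin{lem}\label{value}
Let $\rho$ be an $m$-fold quadratic factor of an anisotropic Pfister form $\varphi$. If $\gamma\in D(\varphi)$ and $\pf{\gamma}\otimes\rho$ is anisotropic, then $\varphi$ and $\pf{\gamma}\otimes\rho$ have a common $m$-fold bilinear factor.
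\end{lem}

\begin{proof}
Write $\rho=B\otimes[1,a]$, $\varphi=\rho\perp\varphi_1$ and $\gamma=y+x$, where $y$ is a value of $\rho$ and $x$ a value of $\varphi_1$. As $\gamma\notin D(\rho)$, we have $x\ne0$. By Lemma \ref{std}(a), $\pf{x}\otimes\rho$ is a factor of $\varphi$. If $y=0$ we are done. Otherwise (P1) gives
$$\pf{x}\otimes\rho\simeq\pf{x/y}\otimes\rho\qquad\text{and}\qquad\pf{\gamma}\otimes\rho\simeq\pf{1+x/y}\otimes\rho.$$
Since $N(\pf{x/y}\otimes B)=N(\pf{1+x/y}\otimes B)$, Lemma \ref{std}(b) shows that $\pf{x/y}\otimes B$ is a common factor.
\end{proof}

\begin{thm}\label{positive}
Let $1\leq m\leq n-1$, and let $\varphi$ and $\psi$ be separably $m$-linked anisotropic $n$-fold quadratic Pfister forms. Suppose that every $1$-fold quadratic factor of $\psi$ is a factor of $\varphi$, or that every $1$-fold bilinear factor of $\psi$ is a factor of $\varphi$. Then $\varphi$ and $\psi$ are inseparably $m$-linked.
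\end{thm}

\begin{proof}
Let $\rho$ be a common $m$-fold quadratic factor, and choose $\gamma$ such that $\pf{\gamma}\otimes\rho$ is a factor of $\psi$. Under the first hypothesis, $\pf{\gamma}\otimes\varphi$ is hyperbolic by Proposition \ref{symbols} and (P4), so $\gamma\in D(\varphi)$. Under the second, $\pf{\gamma}$ is a factor of $\varphi$, so again $\gamma\in D(\varphi)$. Apply Lemma \ref{value}.
\end{proof}

\begin{cor}\label{necessary}
The linkage numbers of any pair satisfy (a) or (b) of Theorem \ref{main}. In particular, total separable $m$-linkage implies inseparable $m$-linkage for all $1\leq m\leq n-1$.
\end{cor}

\begin{proof}
For $m\leq n-1$, each $(m-1)$-fold factor of an $n$-fold form is a factor of an $m$-fold factor of the same kind. So each of the four properties passes from $m$ to $m-1$. Clearly $s^*\leq s$ and $i^*\leq i$.

An $m$-fold quadratic factor has an $(m-1)$-fold bilinear factor, and each $(m-1)$-fold bilinear factor of $\varphi$ arises in this way. Hence $i\geq s-1$ and $i^*\geq s^*-1$. If $B$ is a common $i$-fold bilinear factor, the subform $Q(B)\perp Q(B)$ of $\varphi\perp\psi$ vanishes on the diagonal. Thus $i_W(\varphi\perp\psi)\geq2^i$, and $i\leq s$ by (P3).

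Finally, if $s^*\geq1$ or $i^*\geq1$, then Theorem \ref{positive} with $m=s$ gives $i=s$.
\end{proof}

\section{Adjoining a Factor}\label{SecAdj}

In this section $1\leq m\leq n-1$. We fix an anisotropic $n$-fold quadratic Pfister form $\psi$, an $(m-1)$-fold bilinear factor $B_0$ of $\psi$, and an anisotropic $m$-fold Pfister form $\pi$ having $B_0$ as a factor. The form $\pi$ may be quadratic or bilinear. Write $\psi=(B_0\otimes[1,c])\perp\psi_1$ with $B_0\otimes[1,c]$ a factor of $\psi$, and put
$$\begin{array}{lll}
\tau=\pi,&\theta=\psi_1\perp(B_0\otimes[1,a+c])&\text{if }\pi=B_0\otimes[1,a],\\[2pt]
\tau=Q(\pi),&\theta=\psi_1\perp Q(\pi)&\text{if }\pi=B_0\otimes\pf{b}.
\end{array}$$
Since $[1,c]\perp[1,a]\simeq\HH\perp[1,a+c]$ and $[1,c]\perp\langle1\rangle\simeq\HH\perp\langle1\rangle$, in both cases
\begin{equation}\label{twist}
\dim\theta=2^n\qquad\text{and}\qquad\psi\perp\tau\simeq\theta\perp2^{m-1}\times\HH.
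\end{equation}
The form $\langle1\rangle\perp\psi_1$ is a subform of both $\psi$ and $\theta$, and $\psi_1$ is nonsingular of dimension at least $2^{n-1}$. In particular $X_\theta$ is geometrically integral, so $F(\theta)/F$ is a regular extension.

The first lemma is a variant of results in \cite[Section 4]{CD}.

\begin{lem}\label{step}
\begin{enumerate}
\item[(a)] If $\theta$ is isotropic, then $\pi$ is a factor of $\psi$.
\item[(b)] Let $L/F$ be an extension with $\tau_L$ anisotropic. Then every anisotropic $n$-fold quadratic Pfister form over $L$ stays anisotropic over $L(\theta)$.
\item[(c)] If $\theta$ is anisotropic, then all anisotropic Pfister forms over $F$ of fold at most $n$, of either kind, stay anisotropic over $F(\theta)$, and there $\pi$ is a factor of $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For quadratic $\pi$, \eqref{twist} gives $i_W(\psi\perp\pi)>2^{m-1}$, and (P3) applies. For bilinear $\pi$, there is an $x\in D(\psi_1)\cap N(\pi)$. By Lemma \ref{std}(a), $\pf{x}\otimes B_0$ is a factor of $\psi$. It is therefore anisotropic, so the inclusion $N(\pf{x}\otimes B_0)\subseteq N(\pi)$ is an equality. Now use Lemma \ref{std}(b).

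(b) The form $\theta_L$ is anisotropic on the radical of its polar form. So if $\theta_L$ is isotropic, $L(\theta)/L$ is purely transcendental. Suppose that $\theta_L$ is anisotropic and the claim fails. By (P2), $\theta_L$ is similar to an $n$-fold quadratic Pfister form. Then $\theta$ is nonsingular, so $\pi$ is quadratic, and $\pi_L\in I_q^nL$ by \eqref{twist}. This contradicts (P4).

(c) Use separability for bilinear forms, (P2) for quadratic forms of fold less than $n$, and (b) for those of fold $n$. Then apply (a) over $F(\theta)$.
\end{proof}

\begin{defn}
Let $0\leq r\leq n-1$. Two $n$-fold quadratic Pfister forms $\varphi$ and $\psi$ are \emph{$r$-distant} if they are anisotropic and $\eta$ vanishes on $\Ch_{2^r-1}(X_\varphi\times X_\psi)$.
\end{defn}

\begin{lem}\label{obstruction}
Forms that are $r$-distant have no common $(r+1)$-fold quadratic factor. In particular they are not isometric.
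\end{lem}

\begin{proof}
Such a factor has a subform of dimension $2^r+1$ with smooth quadric $W$. This $W$ maps to $X_\varphi\times X_\psi$, and the push-forward of $[W]$ has $\eta=1$ by Lemma \ref{eta}(a) and (c).
\end{proof}

Below, $h$ denotes the hyperplane class on any quadric, and $\pr$ the projection to the first factor. The quadric $Y$ is not smooth when $\pi$ is bilinear, so we apply $\eta$ only after pushing forward to a smooth variety.

\begin{lem}\label{cone}
Let $E/F$ be an extension with $\tau_E$ anisotropic, let $Y$ be the quadric of $u\times\HH\perp\tau_E$ for some $u\geq1$, and let $T$ be an anisotropic smooth projective variety over $E$. If $e\geq u$, $k\geq2^m-1$ and $\gamma\in\Ch_{k+e}(T\times Y)$, then $\eta\big(\pr_*(h^e\cap\gamma)\big)=0$.
\end{lem}

\begin{proof}
We work over $E$. Write the equation of $Y$ as $\sum_{j=1}^us_jt_j+\tau(w)=0$. Let $C\subset Y$ be given by $s=0$, and $\Lambda\subset C$ by $s=w=0$. Then $C$ is the cone over $X_\tau$ with vertex $\Lambda\cong\mathbb P^{u-1}$, and $[C]=h^u\cap[Y]$. The map $Y\setminus C\to\mathbb P^{u-1}$ defined by $s$ is an affine bundle. By homotopy invariance and localization \cite[\S\S1.8--1.9]{Fulton},
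$$\gamma=\gamma'+\sum_{j<u}x_j\times(h^j\cap[Y])$$
with $x_j\in\Ch(T)$ and $\gamma'$ supported on $T\times C$. Hence
$$h^e\cap\gamma=h^e\cap\gamma'+\sum_{j<u}h^{e+j-u}\cap(x_j\times[C]).$$

Let $\widetilde C\subset C\times X_\tau$ be the closure of the graph of the projection $C\setminus\Lambda\to X_\tau$. A subvariety of $T\times C$ either lies in $T\times\Lambda$, and is then killed by $h^e$, or is the birational image of a subvariety of $T\times\widetilde C$. By the projection formula, $h^e\cap\gamma$ is a push-forward from $T\times\widetilde C$. Therefore $\pr_*(h^e\cap\gamma)=\pr_*\delta$ for some $\delta\in\Ch_k(T\times X_\tau)$.

Embed $X_\tau$ in a smooth anisotropic quadric $X'$. For quadratic $\pi$, take $X'=X_\tau$. For bilinear $\pi$, extend scalars to $E(t)$, which does not affect $\eta$, and take the quadric of $\pi\otimes[1,t]$ (Lemma \ref{std}(c)). Apply Lemma \ref{eta}(a) to both projections of $T\times X'$. It shows that $\eta(\pr_*\delta)$ is the value of $\eta$ on the push-forward of $\delta$ to $X'$. This push-forward factors through $\Ch_k(X_\tau)$, which is zero because $\dim X_\tau=2^m-2<k$.
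\end{proof}

\begin{thm}\label{key}
Let $m\leq r\leq n-1$ and suppose that $\theta$ is anisotropic. If $\varphi$ and $\psi$ are $r$-distant over $F$, then they are $r$-distant over $F(\theta)$.
\end{thm}

\begin{proof}
Both forms stay anisotropic by Lemma \ref{step}(c). Put
$$k=2^r-1,\qquad d=2^{n-1}-1,\qquad X=X_\psi,\qquad P=X_\varphi\times X,\qquad Y=X_\theta,$$
so that $\dim X=\dim Y=2d$. Let $\alpha_0\in\Ch_k(P_{F(Y)})$ and lift it to $\alpha\in\Ch_{k+2d}(P\times Y)$. We must show that $\eta(\alpha_0)=0$.

Choose a nonsingular subform $\psi_2$ of $\psi_1$ of dimension $2^{n-1}$, and let $Z$ be the quadric of $\langle1\rangle\perp\psi_2$. It is smooth of dimension $d$, and is cut out by $d$ hyperplanes in each of $X$ and $Y$. It lies in the smooth locus $U$ of $Y$.

Let $E=F(X)$. The form $\psi_E$ is hyperbolic, so $Z$ has an $E$-point $z$. Since $\varphi\not\simeq\psi$ by Lemma \ref{obstruction}, (P1) and (P2) show that $\varphi_E$ is anisotropic. Hence so is $P_E$, and Lemma \ref{eta}(b) gives
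\begin{equation}\label{special}
\eta(\alpha_0)=\eta(\alpha_z).
\end{equation}
The form $\tau_E$ is anisotropic, by (P2) or by separability. Cancelling hyperbolic planes in \eqref{twist}, we get
\begin{equation}\label{overE}
\theta_E\simeq u\times\HH\perp\tau_E,\qquad\text{where }1\leq u=2^{n-1}-2^{m-1}\leq d.
\end{equation}

We next recall a construction of Rost. Over $F(X)$ the quadric $X$ contains a linear subspace of dimension $d$. Lift its class from the generic fibre of the first projection to a class $\varrho'\in\Ch^d(X\times X)$. The quadric $X_E$ is split, so the K\"unneth formula holds for it, and $\Ch^j(X_E)$ is generated by $h^j$ for $j<d$. Thus
$$\varrho'_E=1\times y+\sum_{j<d}x_j\times h^j$$
with $y\in\Ch^d(X_E)$ and $x_j\in\Ch^{d-j}(X_E)$. Restricting to the generic fibre shows that $y\cdot h^d$ has odd degree. As $\Ch_0(Z_E)$ is generated by $[z]$, the pull-back $\varrho\in\Ch^d(X\times Z)$ of $\varrho'$ satisfies
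$$\varrho_E=1\times[z]+\sum_{j<d}x_j\times h^j.$$

Let $\beta\in\Ch_{k+d}(P\times Z)$ be the pull-back of $\alpha$. Its push-forward to $P\times Y$ is $h^d\cap\alpha$. Pull $\varrho$ back to $P\times Z$ and set
$$\mu=\pr_*(\beta\cdot\varrho)\in\Ch_k(P).$$
This class is defined over $F$, so $\eta(\mu)=0$ by hypothesis. Over $E$, the projection formula gives
$$\mu_E=\alpha_z+\sum_{j<d}\pr_*\big(h^{d+j}\cap(x_j\cdot\alpha_E)\big).$$
Here $x_j$ is pulled back to the smooth variety $P_E$, whose Chow ring acts on $\Ch(P_E\times Y_E)$ as in \cite[\S8.1]{Fulton}. Since $k\geq2^m-1$ and $d+j\geq u$, \eqref{overE} and Lemma \ref{cone} show that $\eta$ vanishes on each term of the sum. Therefore $\eta(\alpha_z)=\eta(\mu_E)=\eta(\mu)=0$, and \eqref{special} completes the proof.
\end{proof}

\section{Pfister Forms with Prescribed Linkage Numbers}\label{SecEx}

We use the following observation. Let $v$ be a valuation with value group $\Gamma$, and let $a$ be a unit such that $T^2+T+\bar a$ is irreducible over the residue field. Then $[1,a]$ is anisotropic and its nonzero values have valuation in $2\Gamma$. Hence, if $v(b_1),\dots,v(b_l)$ are independent in $\Gamma/2\Gamma$, the form $\qpf{b_1,\dots,b_l,a}$ is anisotropic, and modulo $2\Gamma$ the valuations of its nonzero values lie in the span of the $v(b_j)$.

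Case (a) of Theorem \ref{main} is realized by a generic linked pair, as in \cite{Lam,Faivre}.

\begin{exmpl}\label{casea}
Let $1\leq s\leq n-1$. Let $F$ be the field of iterated Laurent series over $\mathbb F_2$ in $z_1,\dots,z_{s-1}$, $x_1,\dots,x_{n-s}$, $y_1,\dots,y_{n-s}$, with its standard valuation $v$. Put
$$\rho=\qpf{z_1,\dots,z_{s-1},1},\quad\varphi=\pf{x_1,\dots,x_{n-s}}\otimes\rho,\quad\psi=\pf{y_1,\dots,y_{n-s}}\otimes\rho.$$
Suppose $B$ is a common $m$-fold bilinear factor. Since $[F:F^2]=[\Gamma:2\Gamma]$, the group $v(N(B)^\times)/2\Gamma$ has order $[N(B):F^2]=2^m$. As $N(B)^\times\subseteq D(\varphi)\cap D(\psi)$, this group lies in the span of the $v(z_j)$. So $m\leq s-1$. In particular $\varphi\not\simeq\psi$, and by Corollary \ref{necessary} the linkage numbers are $(s,s-1,0,0)$.
\end{exmpl}

For case (b) we start from a pair with no linkage at all. Let $F_0$ be the field of iterated Laurent series over $\mathbb F_2(a,b)$ in $x_1,\dots,x_{n-1},y_1,\dots,y_{n-1}$. From now on,
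$$\varphi=\qpf{x_1,\dots,x_{n-1},a}\qquad\text{and}\qquad\psi=\qpf{y_1,\dots,y_{n-1},b}.$$

\begin{lem}\label{four}
If $F_1/F_0$ is finitely generated and purely transcendental, then every closed point of $(X_\varphi\times X_\psi)_{F_1}$ has degree divisible by $4$. In particular $\varphi$ and $\psi$ are $r$-distant over $F_1$ for all $0\leq r\leq n-1$.
\end{lem}

\begin{proof}
Restriction from $F_0$ to $F_1$ is surjective on $\CH_0$, so we may take $F_1=F_0$. Let $L/F_0$ be finite of degree not divisible by $4$. The standard valuation of $F_0$ is henselian. Let $\Gamma\subseteq\Gamma_L$ be the value groups, $e$ the ramification index and $f$ the residue degree. By Ostrowski's lemma $ef$ divides $[L:F_0]$, so $4\nmid ef$.

If $e$ is odd, all the $v(x_j)$ and $v(y_j)$ stay independent in $\Gamma_L/2\Gamma_L$. As $4\nmid f$, one of $T^2+T+a$ and $T^2+T+b$ stays irreducible over the residue field.

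If $e$ is even, then $f$ is odd and both polynomials stay irreducible. The kernel of $\Gamma/2\Gamma\to\Gamma_L/2\Gamma_L$ is isomorphic to the $2$-torsion of $\Gamma_L/\Gamma$, so it has order $2$. Hence one of the families $(v(x_j))$ and $(v(y_j))$ stays independent.

In either case one of $\varphi_L$ and $\psi_L$ is anisotropic, which proves the first claim. It follows that both forms are anisotropic over $F_1$ and that $\frac12\deg$ vanishes on $\Ch_0$ of the product.
\end{proof}

\begin{thm}\label{caseb}
Let $r,s^*,i^*\in\{0,\dots,n-1\}$ satisfy $s^*\leq r$ and $s^*-1\leq i^*\leq r$. There is an extension $F/F_0$ over which $\varphi$ and $\psi$ are anisotropic and non-isometric, with linkage numbers $(r,r,s^*,i^*)$.
\end{thm}

\begin{proof}
Let $F_1=F_0(w_1,\dots,w_r)$ with indeterminates $w_j$. Let $\Sigma$ be the set consisting of
$$\omega=\qpf{x_1,\dots,x_{s^*},a}\ \text{ if }s^*<r,\qquad\text{and}\qquad Q(C),\ C=\pf{x_1,\dots,x_{i^*+1}},\ \text{ if }i^*<r.$$
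These are subforms of $\varphi$. Call a regular extension $K/F_1$ \emph{good} if $\varphi_K$ and $\psi_K$ are $r$-distant and $\psi_{K(\sigma)}$ is anisotropic for all $\sigma\in\Sigma$. The union of a chain of good fields is good, since Chow groups commute with such unions.

The field $F_1$ is good. Indeed, the forms are $r$-distant by Lemma \ref{four}. If $\psi$ were isotropic over $F_1(\sigma)$, then by (P2) a binary subform of $\sigma$ would define a quadratic extension splitting both $\varphi$ and $\psi$, which Lemma \ref{four} excludes.

Let $K$ be good. Call an anisotropic $m$-fold Pfister form $\pi$ over $K$ \emph{small} if
\begin{enumerate}
\item[(1)] $\pi$ is quadratic and $m\leq s^*$, or
\item[(2)] $\pi$ is bilinear and $m\leq i^*$, or
\item[(3)] $\pi=\pf{w_1,\dots,w_m}$ with $m\leq r$.
\end{enumerate}
We check that a small form stays anisotropic over $K(\sigma)$ for each $\sigma\in\Sigma$. We use that a totally singular subform of a nonsingular form has at most half its dimension.

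In case (1), failure would make $\sigma$ similar to a subform of $\pi$, by (P2). But $\dim\omega=2^{s^*+1}>2^m$ and $\dim Q(C)=2^{i^*+1}>2^{m-1}$.

In case (2), the extension $K(\omega)/K$ is separable. If $\pi$ became isotropic over $K(Q(C))$, then by Lemma \ref{std}(c) and (P2), $Q(C)$ would be similar over $K(t)$ to a subform of $\pi\otimes[1,t]$. This is impossible, as $2^{i^*+1}>2^m$.

In case (3), $\pi$ is anisotropic over $F_1(\sigma)=F_0(\sigma)(w_1,\dots,w_r)$, and $K(\sigma)$ is separable over this field.

We now claim that a small form $\pi$ becomes a factor of both $\varphi$ and $\psi$ over a good field, obtained from $K$ by finitely many extensions of the type in Lemma \ref{step}(c). We use induction on $m$, the case $m=0$ being trivial. Write $\pi=B_0\otimes[1,a']$ or $\pi=B_0\otimes\pf{b'}$, choosing $B_0=\pf{w_1,\dots,w_{m-1}}$ in case (3). Since $s^*-1\leq i^*$, the form $B_0$ is small. By induction we may assume that $B_0$ is a factor of both forms, and $\pi$ is still anisotropic by Lemma \ref{step}(c).

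Let $\theta$ be attached to $\psi$ and $\pi$ as in Section \ref{SecAdj}. If $\theta$ is isotropic, $\pi$ is already a factor of $\psi$. Otherwise it becomes one over $K(\theta)$. This field is good, by Theorem \ref{key} (note that $m\leq r$) and by Lemma \ref{step}(b) with $L=K(\sigma)$. The same step, with $\theta$ attached to $\varphi$ and $\pi$, makes $\pi$ a factor of $\varphi$. It again gives a good field, because being $r$-distant is symmetric and Lemma \ref{step}(b) applies to every $n$-fold form. This proves the claim.

By transfinite induction, every good field $K$ has a good extension $K^+$ over which all small forms defined over $K$ are factors of both $\varphi$ and $\psi$. Put $F_{j+1}=F_j^+$ for $j\geq 1$, and $F=\bigcup_jF_j$. Then $F$ is good, and every small form over $F$ is a common factor.

By (3), $\varphi_F$ and $\psi_F$ are inseparably $r$-linked. By Lemma \ref{obstruction} they are non-isometric and not separably $(r+1)$-linked. Corollary \ref{necessary} now gives $s=i=r$. By (1) and (2), the two total linkage numbers are at least $s^*$ and $i^*$, and both are at most $r$. If $s^*<r$, the factor $\omega$ of $\varphi_F$ is not a factor of $\psi_F$, because $\psi_{F(\omega)}$ is anisotropic. If $i^*<r$, the same holds for $C$. So the total linkage numbers are exactly $s^*$ and $i^*$.
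\end{proof}

Corollary \ref{necessary}, Example \ref{casea} and Theorem \ref{caseb} together prove Theorem \ref{main}. Particular values complete the answers to Questions \ref{Q1}--\ref{Q3}.

\begin{cor}
Let $1\leq m\leq n-1$. Each of the following occurs for a pair of anisotropic $n$-fold quadratic Pfister forms in characteristic $2$.
\begin{enumerate}
\item[(a)] They are totally separably and totally inseparably $m$-linked, but have no common $(m+1)$-fold factor of either kind.
\item[(b)] They are totally separably $m$-linked, but not totally inseparably $m$-linked.
\item[(c)] They are totally inseparably $m$-linked, but not even totally separably $1$-linked.
\item[(d)] For $m\leq n-2$: they are $(n-1)$-linked and totally $m$-linked in both senses, but totally $(m+1)$-linked in neither.
\end{enumerate}
\end{cor}

\begin{proof}
Take the linkage numbers $(m,m,m,m)$, $(m,m,m,m-1)$, $(m,m,0,m)$ and $(n-1,n-1,m,m)$, respectively.
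\end{proof}

\begin{exmpl}
For $n=3$ and $m=1$, part (a) gives the norm forms of two octonion division algebras that have the same quadratic subfields, separable and inseparable, but no common quaternion subalgebra.
\end{exmpl}

For odd $p$ we have proved only Proposition \ref{symbols}. For $n=2$, Chapman \cite{Chapman} showed that if $\alpha\dl{\beta}\wedge\dl{\gamma}=0$, then the symbols $\alpha\dl{\beta}$ and $\alpha\dl{\gamma}$ become inseparably linked over an extension of degree prime to $p$. We do not know the answer to the following.

\begin{ques}
Let $p$ be odd and $n\geq3$. Does the analogue of Theorem \ref{positive} hold for symbols in $H_p^n(F)$, at least after an extension of degree prime to $p$?
\end{ques}

\end{document}
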